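\documentclass{article}
\usepackage{amsthm, amsmath, amssymb, fullpage, enumerate}
\usepackage[noend]{algorithm2e}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\load}{\operatorname{load}}
\newcommand{\fullsup}{\textsc{Capacitated} $k$-\textsc{supplier with Outliers}}
\newcommand{\fullcen}{\textsc{Capacitated} $k$-\textsc{center with Outliers}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Optimal Approximation Ratio for Capacitated $k$-Center\\ with Outliers under Doubled Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
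\maketitle

\begin{abstract}
In the capacitated $k$-center problem with outliers we open $k$ centers in a metric space and assign $p$ clients of our choice to them. A center at $u$ can take at most $L(u)$ clients, and the largest assignment distance is to be minimized. Cygan and Kociumaka gave a $25$-approximation. Even without outliers the best published ratio is $9$, while the hardness bound is $3$.

We show that the ratio $3$ is attainable if a center at $u$ may take $2L(u)-1$ clients. The algorithm runs in polynomial time, handles arbitrary hard capacities, opens at most $k$ centers and serves $p$ clients. Both numbers are tight. A ratio below $3$ is NP-hard to achieve even with unlimited overload, and $2L(u)-1$ is the smallest load that can be guaranteed against the natural linear program, at any distance.

The same method gives the ratio $3$ with exact capacities and $2k-1$ centers. For uniform capacities it gives the optimal ratio $2$ with loads at most $2L-1$. Whether the ratio $3$ is attainable with no violation at all remains open.
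\end{abstract}

\section{Introduction}

In the $k$-center problem we are given a finite metric space $(V,d)$, and we look for $k$ \emph{centers} that minimize the largest distance from a point to its nearest center. The approximability of this problem has long been settled: the ratio $2$ is attainable~\cite{Gonzalez,HS1}, and a smaller one is not, unless $\mathrm{P}=\mathrm{NP}$~\cite{HN}. When the points to be served (\emph{clients}) and the possible centers (\emph{facilities}) form different sets, the problem is called $k$-supplier and the threshold is $3$~\cite{HS2}.

No such answer is known once a facility $u$ can serve only $L(u)$ clients. For \emph{uniform} capacities, Bar-Ilan, Kortsarz and Peleg~\cite{BKP} obtained the ratio $10$, and Khuller and Sussmann~\cite{KS} obtained $6$. The ratio drops to $5$ for \emph{soft} capacities, where a location may be opened more than once, as opposed to \emph{hard} ones. For arbitrary hard capacities the first constant is due to Cygan, Hajiaghayi and Khuller~\cite{CHK}, who also proved a hardness bound of $3$. An et al.~\cite{An} reduced the constant to $9$ for $k$-center and to $11$ for $k$-supplier. Dai, Li and Peng~\cite{DLP} recently reached the ratio $3$ for capacitated $k$-center, with a running time that is exponential in $k$.

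A second well-studied extension asks to serve only $p$ of the clients, the others being \emph{outliers}. Without capacities, outliers do not change the thresholds $2$ and $3$~\cite{CKMN,CGK}. Cygan and Kociumaka~\cite{CK} introduced the following problem, which has both features.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\fullsup\\
\textbf{Input:} Finite sets $\C$ of clients and $\F$ of facilities, a metric $d$ on $\C\cup\F$ (zero distances are allowed), capacities $L:\F\to\mathbb{Z}_{\ge0}$, and integers $k,p$.\\
\textbf{Find:} A set $F\sub\F$ with $|F|\le k$, a set $C\sub\C$ with $|C|=p$, and a map $\phi:C\to F$ with $|\phi^{-1}(u)|\le L(u)$ for all $u\in F$.\\
\textbf{Minimize:} The radius $\max_{v\in C}d(v,\phi(v))$.
\end{minipage}}
\medskip

The special case $\C=\F$ is \fullcen. For both problems they gave a $25$-approximation. For uniform capacities their ratio is $23$ in the hard version and $13$ in the soft one.

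In the simplest setting, that of uniform capacities and no outliers, Khuller and Sussmann~\cite{KS} observed that the optimal ratio of the uncapacitated problem comes back if one accepts a factor of two in the capacities or in the number of centers. We ask whether this is also true for arbitrary hard capacities and with outliers.

\subsection{Our results and organization of the paper}

The answer is positive. Let $OPT$ denote the optimum radius with $k$ centers and the original capacities.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm for \fullsup, with arbitrary hard capacities, that opens at most $k$ facilities and serves $p$ clients within distance $3\cdot OPT$, assigning at most $2L(u)-1$ clients to each open facility $u$.
\end{theorem}

Soft capacities are covered by making $k$ copies of every facility. Running the algorithm with capacities $\lceil L(u)/2\rceil$ gives an equivalent statement in which the output is feasible.

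\begin{corollary}
For \fullsup\ and \fullcen, and in particular for their versions without outliers, one can find in polynomial time a solution that respects all the constraints and whose radius is at most three times the optimum for the capacities $\lceil L(u)/2\rceil$.
\end{corollary}

Theorem~\ref{thm:main} is tight in two senses. The ratio $3$ cannot be improved unless $\mathrm{P}=\mathrm{NP}$, even if capacities are ignored and $k$ is multiplied by any constant. The load $2L(u)-1$ cannot be lowered by a single client, at any finite ratio, if the comparison is with the natural linear program.

We also prove two variants of the theorem.

\begin{theorem}\label{thm:centers}
There is a polynomial-time algorithm for \fullsup\ that respects all hard capacities and serves $p$ clients within distance $3\cdot OPT$ using at most $2k-1$ facilities.
\end{theorem}

\begin{theorem}\label{thm:uniform}
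There is a polynomial-time algorithm for \fullcen\ with a uniform capacity $L$ that opens at most $k$ distinct centers and serves $p$ clients within distance $2\cdot OPT$, assigning at most $2L-1$ clients to each center.
\end{theorem}

These are bicriteria results. They do not improve the ratio for the problem in which neither $k$ nor the capacities may be exceeded, and we do not settle whether that problem has a $3$-approximation. They show that all of the loss above $3$ in that problem comes from the last factor of two in the resources.

The algorithms of~\cite{CHK,An,CK} build a path or a tree of open facilities and pass fractional openings along it, and each such step adds to the radius. With outliers one must also guess a skeleton and split the instance by dynamic programming~\cite{CK}. We use none of these tools. We write a fractional solution as a weighted family of \emph{stars}, each consisting of a facility and a set of clients that it could serve, and we eliminate the stars one size at a time, starting from the largest.

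When the largest stars have $\theta$ clients, one of three things happens. We may find a unit of weight around one of them and open its facility. We may move weight between them without changing any load. Or each of them can hand \emph{one} client over to the open facilities, in such a way that no facility receives more than one unit. A facility opened at size $\theta$ therefore starts with load at most $\theta$ and gains at most one unit at each of the sizes $\theta,\theta-1,\ldots,2$. Its final load is at most $2\theta-1$.

The argument belongs to the family of iterated rounding methods, in which a constraint is relaxed when there are too few variables to move~\cite{BF,LST,SL}. Krishnaswamy, Li and Sandeep~\cite{KLS} used such a method for uncapacitated clustering with outliers. Letting one facility take over a unit of nearby fractional opening is standard, see~\cite{CHK,An}. What is new, as far as we know, is to shrink the stars by one client at a time. It guarantees that the capacity of every open facility is at least the size of every remaining star, and that all the stars whose weight may grow are equally valuable.

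Section~\ref{sec:graphic} recalls the reduction to unweighted graphs and states the linear program. Section~\ref{sec:stars} introduces partial solutions, Section~\ref{sec:rounding} describes the three operations, and Section~\ref{sec:wrap} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:centers} and~\ref{thm:uniform} are proved in Appendix~\ref{app:variants}, and the lower bounds in Appendix~\ref{app:lower}.

\subsection{Related facility location work}

Capacity violation is a common relaxation in clustering. For $k$-median with arbitrary hard capacities, Byrka et al.~\cite{BFRS} obtained a constant ratio with violation $3+\varepsilon$ from the natural linear program, which cannot give a violation below $2$. Demirci and Li~\cite{DL} reached $1+\varepsilon$ with a stronger relaxation, and Dai and Li~\cite{DaiLi} recently simplified that result. The ratios in these works are far from the known hardness bound.

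Chakrabarty, Krishnaswamy and Kumar~\cite{CKK} study a version of $k$-center in which the algorithm also decides where to install each of the given capacities. They obtain a constant ratio with logarithmic violation. Capacities and outliers have also been combined for center problems with lower bounds on cluster sizes~\cite{DHHL} and, very recently, for facility location~\cite{Dabas}.

\section{Preliminaries}

Facilities of capacity zero are useless, so we delete them. We assume that $p\ge1$, $1\le k\le|\F|$, and $L(u)\le|\C|$ for all $u\in \F$.

For a graph $G$ we write $d_G$ for its shortest-path distance and $N(u)$ for the set of neighbors of $u$. We use the max-flow min-cut theorem, and the fact that a network with integer capacities has an integral maximum flow, which can be found in polynomial time.

\section{Reduction to graphic instances}\label{sec:graphic}

For a threshold $\tau$, let $G=(\C,\F,E)$ be the bipartite graph that joins a client $v$ and a facility $u$ whenever $d(u,v)\le\tau$. Consider the following linear program, in which $y_u$ stands for opening $u$ and $x_{uv}$ for assigning $v$ to $u$. The variables $x_{uv}$ exist only for edges of $G$.
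\begin{alignat}{2}
\textstyle\sum_{u} y_u&\le k \label{lp:k}\\
\textstyle\sum_{u,v} x_{uv}&\ge p \label{lp:p}\\
\textstyle\sum_{v} x_{uv}&\le L(u)\,y_u &\qquad&\text{for } u\in\F \label{lp:cap}\\
\textstyle\sum_{u} x_{uv}&\le 1 &&\text{for } v\in\C \label{lp:cov}\\
0\le x_{uv}&\le y_u &&\text{for } uv\in E \label{lp:xy}\\
0\le y_u&\le 1 &&\text{for } u\in\F \label{lp:y}
\end{alignat}
We call it $LP(G)$. It is feasible for $\tau=OPT$, and $OPT$ is one of the distances $d(u,v)$. Hence the smallest distance $\tau$ for which $LP(G)$ is feasible satisfies $\tau\le OPT$. We fix this $\tau$ and a feasible solution $(x,y)$.

We say that a facility $u$ \emph{reaches} a client $v$ if $d_G(u,v)\le3$. By the triangle inequality this implies $d(u,v)\le3\tau$. It is therefore enough to prove the following.

\begin{lemma}\label{lem:main}
Given a feasible solution of $LP(G)$, one can find in polynomial time a set $F$ of at most $k$ facilities and an assignment of $p$ clients to $F$, such that each $u\in F$ receives at most $2L(u)-1$ clients and reaches all of them.
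\end{lemma}

\section{Stars and partial solutions}\label{sec:stars}

A \emph{star} $T$ consists of a \emph{center} $u_T\in\F$ and a set of clients $A_T\sub N(u_T)$ with $1\le|A_T|\le L(u_T)$. Its \emph{size} is $|A_T|$.

The algorithm maintains the following objects:
\begin{itemize}
\item a set $S\sub\F$ of \emph{open} facilities;
\item numbers $w_{sv}\ge0$ for $s\in S$ and $v\in\C$, which are positive only if $s$ reaches $v$;
\item a family $\T$ of stars, possibly with repetitions, with weights $z_T>0$.
\end{itemize}
A star whose weight drops to zero is deleted. We write
\[
\load(s)=\sum_{v}w_{sv},\qquad w(v)=\sum_{s}w_{sv},\qquad z(v)=\sum_{T:\,v\in A_T}z_T,\qquad z(\U)=\sum_{T\in\U}z_T\quad\text{for }\U\sub\T.
\]
The \emph{weight of a facility} $u$ is the total weight of the stars with center $u$.

\begin{definition}\label{def:partial}
For an integer $\theta\ge1$, the tuple $(S,w,\T,z)$ is a \emph{partial solution of level $\theta$} if
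\begin{enumerate}[(P1)]
\item $|S|+z(\T)\le k$;
\item every facility has weight at most $1$, and every open facility has weight $0$;
\item $w(v)+z(v)\le1$ for every client $v$;
\item $\sum_{v}\bigl(w(v)+z(v)\bigr)\ge p$;
\item every star has size at most $\theta$, and $\load(s)\le 2L(s)-\theta$ for every $s\in S$.
\end{enumerate}
\end{definition}

The sum in (P4) can also be written as
\begin{equation}\label{eq:value}
\sum_{s\in S}\load(s)+\sum_{T\in\T}z_T|A_T|.
\end{equation}
Condition (P5) gives every open facility one more unit of room each time the level goes down. The next two lemmas show that it is easy to start at the highest level and to finish at the lowest.

\begin{lemma}\label{lem:start}
A feasible solution of $LP(G)$ can be turned in polynomial time into a partial solution of level $\max_u L(u)$ with $S=\emptyset$ and at most $|\F|(|\C|+1)$ stars.
\end{lemma}

\begin{proof}
Fix a facility $u$ with $y_u>0$. Starting from $0$, lay out consecutive half-open intervals of lengths $x_{uv}/y_u$, one for each $v\in N(u)$. By~\eqref{lp:xy} each of them has length at most $1$, and by~\eqref{lp:cap} all of them lie in $[0,L(u))$.

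For $t\in[0,1)$ let $A_t$ be the set of clients whose interval contains a point of $t+\mathbb{Z}$. Then $|A_t|\le L(u)$, and the set of $t$ with $v\in A_t$ has measure $x_{uv}/y_u$. The fractional parts of the endpoints cut $[0,1)$ into at most $|\C|+1$ pieces on which $A_t$ is constant. For each piece with $A_t\ne\emptyset$, create the star $(u,A_t)$ whose weight is $y_u$ times the length of the piece.

Now $u$ has weight at most $y_u$, and $z(v)=\sum_u x_{uv}$ for every client $v$. Thus (P1)--(P4) follow from~\eqref{lp:k}, \eqref{lp:y}, \eqref{lp:cov} and~\eqref{lp:p}, respectively, and (P5) is immediate.
\end{proof}

\begin{lemma}\label{lem:finish}
Given a partial solution of level $1$, one can find in polynomial time a solution as in Lemma~\ref{lem:main}.
\end{lemma}

\begin{proof}
Build a network with a source, a sink, an auxiliary node $g$, and the following arcs:
\begin{itemize}
\item from the source to each $s\in S$, with capacity $2L(s)-1$;
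\item from the source to $g$, with capacity $k-|S|$;
\item from $g$ to each $u\in\F\sm S$, with capacity $1$;
\item from each facility to each client that it reaches, with capacity $1$;
\item from each client to the sink, with capacity $1$.
\end{itemize}
Send $w_{sv}$ units of flow through each pair $(s,v)$. Every star $T$ has a single client, and we send $z_T$ units through $g$, $u_T$ and that client. By Definition~\ref{def:partial} this is a feasible flow of value at least $p$.

The capacities are integers, so there is an integral flow of value exactly $p$. It assigns $p$ clients to the facilities of $S$ and to at most $k-|S|$ other facilities. Each of the other facilities receives one client, and $1\le2L(u)-1$.
\end{proof}

\section{Rounding}\label{sec:rounding}

Throughout this section we are given a partial solution of level $\theta\ge2$, and our aim is to reach level $\theta-1$. A star is \emph{large} if its size is exactly $\theta$. A large star $T$ is \emph{ripe} if its center has weight $1$, or if $z(v)=1$ for some $v\in A_T$.

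For a family $\U$ of large stars, let $R(\U)$ be the set of open facilities that reach at least one client of a star in $\U$. The family $\U$ is \emph{crowded} if
\[
z(\U)>|R(\U)|.
\]
We describe three operations. The first applies when there is a ripe star, and the second when there is no crowded family. The third covers the remaining case.

\subsection{Opening a facility}

\begin{lemma}\label{lem:open}
If $T$ is a ripe star, then we can add $u_T$ to $S$ and obtain a partial solution of level $\theta$. No new star is created.
\end{lemma}

\begin{proof}
Let $u=u_T$. By (P2) we have $u\notin S$. Consider the stars that have center $u$ or share a client with $T$. Their total weight is at least $1$ because $T$ is ripe, while those with center $u$ weigh at most $1$. So we can take away amounts $a_{T'}\le z_{T'}$ from these stars, summing to exactly $1$, in such a way that the stars with center $u$ lose all their weight. We do so, open $u$, and set
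\[
w_{uv}=\sum_{T':\,v\in A_{T'}}a_{T'}\qquad\text{for } v\in\C.
\]

Suppose that $a_{T'}>0$ and $v\in A_{T'}$. Either $u_{T'}=u$ and $v$ is adjacent to $u$, or there is a client $v'\in A_T\cap A_{T'}$ and $u,v',u_{T'},v$ is a walk in $G$. In both cases $u$ reaches $v$.

The quantities $|S|+z(\T)$ and $w(v)+z(v)$ do not change, so (P1), (P3) and (P4) still hold. Condition (P2) holds by the choice of the amounts. Finally, all stars have size at most $\theta$, and $\theta=|A_T|\le L(u)$. Hence $\load(u)\le\theta\le2L(u)-\theta$.
\end{proof}

\subsection{Shedding clients}

\begin{lemma}\label{lem:shed}
In polynomial time we can find either a crowded family, or a partial solution of level $\theta-1$ with the same set $S$ and at most $|S|$ additional stars.
\end{lemma}

\begin{proof}
Consider the transportation problem in which each large star $T$ supplies $z_T$ units, each open facility accepts at most one unit, and $T$ may ship to the facilities in $R(\{T\})$. By the max-flow min-cut theorem, one maximum flow computation gives either a crowded family or a shipment $(g_{Ts})$ of the whole supply. In the second case we cancel cycles, so that the pairs with $g_{Ts}>0$ form a forest. Their number is then at most the number of large stars plus $|S|$.

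Delete all large stars. For each pair with $g_{Ts}>0$, choose a client $v\in A_T$ that $s$ reaches, increase $w_{sv}$ by $g_{Ts}$, and create the star $(u_T,A_T\sm\{v\})$ with weight $g_{Ts}$. Its size is $\theta-1\ge1$.

Since $\sum_s g_{Ts}=z_T$, no facility changes its weight and no client changes its sum $w(v)+z(v)$. So (P1)--(P4) are preserved. All stars now have size at most $\theta-1$. The load of an open facility $s$ has grown by $\sum_T g_{Ts}\le1$, so it is at most $2L(s)-(\theta-1)$.
\end{proof}

\subsection{Shifting weight}

A crowded family has more stars than there are open facilities around it. This leaves enough freedom to change its weights while keeping every load fixed. To measure progress, let
\[
\Phi=|\T|+\bigl|\{(s,v):w_{sv}>0\}\bigr|+\begin{cases}1&\text{if (P1) is strict,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:shift}
Suppose that no star is ripe, and let $\U$ be a crowded family. In polynomial time we can change $z$ and $w$ so as to obtain a partial solution of level $\theta$ in which $\Phi$ has not increased and, moreover, $\Phi$ has decreased or some star is ripe.
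\end{lemma}

\begin{proof}
Let $r=|R(\U)|$. No star of $\U$ is ripe, so each has weight less than $1$, and
\begin{equation}\label{eq:count}
|\U|>z(\U)>r.
\end{equation}
Let $D$ be the set of clients $v$ that belong to a star of $\U$ and have $w(v)>0$. For each $v\in D$ fix an open facility $\sigma(v)$ with $w_{\sigma(v)v}>0$. Note that $\sigma(v)\in R(\U)$.

\emph{Choosing a direction.} For a vector $\delta\in\mathbb{R}^{\U}$ put $\delta(v)=\sum_{T\in\U:\,v\in A_T}\delta_T$ and $\Delta=\sum_{T\in\U}\delta_T$. We look for a nonzero $\delta$ that satisfies the $r$ homogeneous equations
\begin{equation}\label{eq:balance}
\sum_{v\in D:\,\sigma(v)=s}\delta(v)=0\qquad\text{for }s\in R(\U).
\end{equation}
There are three cases.
\begin{enumerate}[(a)]
\item \emph{(P1) is strict.} By~\eqref{eq:count} there are more unknowns than equations, so a nonzero solution exists. We choose its sign so that $\Delta\ge0$.
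\item \emph{(P1) is tight and $\U\ne\T$.} We choose $\delta$ as in (a). We also fix a star $T_0\in\T\sm\U$, called the \emph{donor}.
\item \emph{(P1) is tight and $\U=\T$.} Now $z(\U)=k-|S|$ is an integer, so~\eqref{eq:count} gives $|\U|\ge r+2$. Hence there is a nonzero solution with $\Delta=0$.
\end{enumerate}

\emph{Moving in this direction.} For a parameter $t\ge0$ we make the following changes:
\[
z_T\leftarrow z_T+t\delta_T\quad(T\in\U),\qquad\quad w_{\sigma(v)v}\leftarrow w_{\sigma(v)v}-t\delta(v)\quad(v\in D),
\]
and, in case (b), also $z_{T_0}\leftarrow z_{T_0}-t\Delta$.

By~\eqref{eq:balance} no load changes, so (P5) holds for all $t$. Every star of $\U$ has size exactly $\theta$. Therefore the sum~\eqref{eq:value} changes by $t\Delta\theta$ in cases (a) and (c), and by $t\Delta(\theta-|A_{T_0}|)$ in case (b). Both amounts are nonnegative, so (P4) holds for all $t$. In cases (b) and (c) the total weight $z(\T)$ is constant, so (P1) stays tight.

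The sum $w(v)+z(v)$ does not increase if $v\in D$, or if $v$ belongs to no star of $\U$. The weight of a facility does not increase unless it is the center of a star of $\U$. Thus only the following constraints can limit $t$:
\begin{enumerate}[(i)]
\item nonnegativity of the weights $z_T$ and of the numbers $w_{\sigma(v)v}$;
\item condition (P1), in case (a);
\item the bound $1$ on the weight of the center of a star of $\U$;
\item the bound $z(v)\le1$ for a client $v$ that belongs to a star of $\U$ and has $w(v)=0$.
\end{enumerate}
All of them are strict at $t=0$. For (iii) and (iv) this is because no star is ripe.

We take the largest $t$ that satisfies (i)--(iv). It is finite, since $\delta\ne0$ and the weights must remain in $[0,1]$. The move creates no star and no new positive $w_{sv}$, and it never makes (P1) strict, so $\Phi$ does not increase. If a constraint of type (i) or (ii) has become tight, then $\Phi$ has decreased. Otherwise all stars of $\U$ survive and a constraint of type (iii) or (iv) is tight, so one of these stars is ripe.
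\end{proof}

\section{Wrap-up}\label{sec:wrap}

Algorithm~\ref{alg:round} puts the three operations together.

\begin{algorithm}[ht]
\caption{Rounding a feasible solution of $LP(G)$.}\label{alg:round}
build a partial solution of level $\theta:=\max_u L(u)$ (Lemma~\ref{lem:start})\;
\While{$\theta\ge2$}{
  \uIf{some star is ripe}{open its center (Lemma~\ref{lem:open})\;}
  \uElseIf{some family of large stars is crowded}{shift weight (Lemma~\ref{lem:shift})\;}
  \Else{shed clients (Lemma~\ref{lem:shed}) and set $\theta:=\theta-1$\;}
}
\Return the solution given by Lemma~\ref{lem:finish}\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:main} and Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:open}--\ref{lem:shift}, the algorithm holds a partial solution of level $\theta$ at the start of every iteration. If it terminates, Lemma~\ref{lem:finish} therefore gives the required solution. It remains to bound the running time.

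By (P1) there are at most $k$ openings, and there are fewer than $|\C|$ sheddings. Only a shedding creates stars, so at all times $|\T|\le|\F|(|\C|+1)+k|\C|$. Hence $\Phi$ is polynomially bounded. Every shift either decreases $\Phi$ or is followed at once by an opening. So a run of consecutive shifts has polynomial length, and there are at most $k+|\C|$ such runs.

The numbers also stay short. Write all the current values $z_T$ and $w_{sv}$ over a common denominator. An opening, with the amounts chosen greedily, uses only additions and subtractions of these values and of integers. The same is true of a shedding. In a shift, the system~\eqref{eq:balance} has integer coefficients bounded by $|\C|$, so $\delta$ can be chosen integral and of polynomial bit length, independently of the current values. The step $t$ is the slack of one constraint divided by an integer of polynomial bit length. Thus each shift adds only polynomially many bits to the common denominator.

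This proves Lemma~\ref{lem:main}. Theorem~\ref{thm:main} follows as explained in Section~\ref{sec:graphic}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{An} H.-C. An, A. Bhaskara, C. Chekuri, S. Gupta, V. Madan, O. Svensson. Centrality of trees for capacitated $k$-center. \emph{Mathematical Programming} 154, 2015.
\bibitem{BKP} J. Bar-Ilan, G. Kortsarz, D. Peleg. How to allocate network centers. \emph{Journal of Algorithms} 15, 1993.
\bibitem{BF} J. Beck, T. Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics} 3, 1981.
\bibitem{BGLR} M. Bellare, S. Goldwasser, C. Lund, A. Russell. Efficient probabilistically checkable proofs and applications to approximation. \emph{STOC} 1993.
\bibitem{BFRS} J. Byrka, K. Fleszar, B. Rybicki, J. Spoerhase. Bi-factor approximation algorithms for hard capacitated $k$-median problems. \emph{SODA} 2015.
\bibitem{CGK} D. Chakrabarty, P. Goyal, R. Krishnaswamy. The non-uniform $k$-center problem. \emph{ICALP} 2016.
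\bibitem{CKK} D. Chakrabarty, R. Krishnaswamy, A. Kumar. The heterogeneous capacitated $k$-center problem. arXiv:1611.07414.
\bibitem{CKMN} M. Charikar, S. Khuller, D. M. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. \emph{SODA} 2001.
\bibitem{CHK} M. Cygan, M. Hajiaghayi, S. Khuller. LP rounding for $k$-centers with non-uniform hard capacities. \emph{FOCS} 2012.
\bibitem{CK} M. Cygan, T. Kociumaka. Constant factor approximation for capacitated $k$-center with outliers. \emph{STACS} 2014; arXiv:1401.2874.
\bibitem{Dabas} R. Dabas. A constant-factor approximation for capacitated facility location with outliers. arXiv:2611.04094.
\bibitem{DaiLi} H. Dai, S. Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348.
\bibitem{DLP} H. Dai, S. Li, S. Peng. On tight FPT time approximation algorithms for $k$-clustering problems. \emph{ICALP} 2026.
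\bibitem{DL} G. Demirci, S. Li. Constant approximation for capacitated $k$-median with $(1+\epsilon)$-capacity violation. \emph{ICALP} 2016.
\bibitem{DHHL} H. Ding, L. Hu, L. Huang, J. Li. Capacitated center problems with two-sided bounds and outliers. arXiv:1702.07435.
\bibitem{Gonzalez} T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoretical Computer Science} 38, 1985.
\bibitem{HS1} D. S. Hochbaum, D. B. Shmoys. A best possible heuristic for the $k$-center problem. \emph{Mathematics of Operations Research} 10, 1985.
\bibitem{HS2} D. S. Hochbaum, D. B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{Journal of the ACM} 33, 1986.
\bibitem{HN} W.-L. Hsu, G. L. Nemhauser. Easy and hard bottleneck location problems. \emph{Discrete Applied Mathematics} 1, 1979.
\bibitem{KS} S. Khuller, Y. J. Sussmann. The capacitated $K$-center problem. \emph{SIAM Journal on Discrete Mathematics} 13, 2000.
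\bibitem{KLS} R. Krishnaswamy, S. Li, S. Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. \emph{STOC} 2018.
\bibitem{LST} J. K. Lenstra, D. B. Shmoys, \'E. Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming} 46, 1990.
\bibitem{SL} M. Singh, L. C. Lau. Approximating minimum bounded degree spanning trees to within one of optimal. \emph{STOC} 2007.
\end{thebibliography}

\appendix

\section{Additional centers and uniform capacities}\label{app:variants}

\subsection{Exact capacities with $2k-1$ centers}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
We start from Lemma~\ref{lem:start} and maintain (P1)--(P4), together with $\load(s)\le L(s)$ in place of (P5). There are no levels and no shedding. We repeat the following two steps for as long as one of them applies, giving priority to the first.

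\emph{Opening.} If some facility $u$ has weight $1$, we open it and give it all of its stars. Otherwise, if $z(v)=1$ for some client $v$, let $u$ be the center of a largest star containing $v$. We open $u$ and give it one unit of weight, taken first from the stars with center $u$ and then from the stars containing $v$. In both cases every star used has size at most $L(u)$, so $\load(u)\le L(u)$. The other conditions are checked as in Lemma~\ref{lem:open}.

\emph{Shifting.} If $|\T|\ge|S|+2$, define $D$ and $\sigma$ as in Lemma~\ref{lem:shift}, with $\U=\T$. The system~\eqref{eq:balance} has at most $|S|$ equations, so it has a nonzero solution with $\Delta=0$. We choose the sign so that $\sum_T\delta_T|A_T|\ge0$ and move as in that lemma, without a donor. The loads and the total weight are unchanged, and the sum~\eqref{eq:value} does not decrease. We stop when $\Phi$ decreases or an opening becomes possible.

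As in Section~\ref{sec:wrap}, this takes polynomial time. At the end $|\T|\le|S|+1$. We now open the centers of all the remaining stars, and for each such center $u$ we put $w_{uv}=\sum_{T:\,u_T=u,\,v\in A_T}z_T$. By (P2) its load is at most $L(u)$. We have obtained a fractional assignment of value at least $p$ that respects all capacities, and a maximum flow computation makes it integral.

If no star remained, at most $k$ facilities are open. Otherwise $|S|\le k-1$ by (P1), and the number of open facilities is at most $2|S|+1\le2k-1$.
\end{proof}

\subsection{Uniform capacities}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Here $\C=\F=V$ and every point has capacity $L$, so we may open a center at a \emph{client} of a star. We run Algorithm~\ref{alg:round} with three changes to the definitions.
\begin{itemize}
\item A point $s$ reaches a point $v$ if $d(s,v)\le2\tau$.
\item Condition (P2) is replaced by the condition that no point of $S$ is a client of a star.
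\item A large star $T$ is ripe if $z(v)=1$ for some $v\in A_T$.
\end{itemize}

To open a center we take such a point $v$, which is not in $S$ by the new condition (P2). We add $v$ to $S$ and give it the entire weight of the stars containing $v$, which is exactly $1$. Two clients of the same star are at distance at most $2\tau$, so $v$ reaches all the clients it receives. Its load is at most $\theta\le 2L-\theta$. Afterwards $v$ belongs to no star. No operation ever adds a client to a star, so the new condition (P2) is preserved.

The proof of Lemma~\ref{lem:shed} needs no change. In Lemma~\ref{lem:shift}, a large star $T$ that is not ripe has $z_T\le z(v)<1$ for $v\in A_T$, which gives~\eqref{eq:count}. Constraint (iii) disappears, and the weights remain in $[0,1]$ by (P3). In Lemma~\ref{lem:finish} we route the weight of a star with client $v$ through $g$ and the facility at $v$. This facility is not in $S$, and it receives $z(v)\le1$ units.

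The result has at most $k$ distinct centers, loads at most $2L-1$, and radius at most $2\tau\le2\cdot OPT$.
\end{proof}

\section{Lower bounds}\label{app:lower}

The first bound is the classical reduction for $k$-supplier~\cite{HS2}. We include it to show that neither relaxation considered in this paper affects it.

\begin{fact}
Let $c\ge1$ and $\varepsilon>0$ be constants. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for \fullsup\ or for \fullcen\ achieves radius $(3-\varepsilon)\cdot OPT$, even if it may open $ck$ facilities and assign any number of clients to each facility of positive capacity.
\end{fact}

\begin{proof}
It is NP-hard to approximate \textsc{Set Cover} within any constant factor~\cite{BGLR}. Given an instance with $n$ elements and $m$ sets, create one point for each set, and $m+1$ points at distance $0$ from one another for each element. A set is at distance $1$ from the copies of its own elements and at distance $3$ from all other copies. Every remaining pair of distinct points is at distance $2$. Let $p=(m+1)n$. Sets have capacity $p$, copies of elements have capacity $0$, and every point is both a client and a facility.

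A cover with $k$ sets gives a solution of radius $1$. Conversely, consider a solution of radius less than $3$. If its open sets missed an element, it would serve at most $(m+1)(n-1)+m<p$ clients. So the open sets form a cover, and the algorithm would approximate \textsc{Set Cover} within the factor $c$.
\end{proof}

In the same way, the ratio $2$ in Theorem~\ref{thm:uniform} is optimal. For $L=|V|$ and $p=|V|$ the problem is plain $k$-center, and overloading is of no help.

The second bound is a standard type of integrality gap. It shows that the violations in Theorems~\ref{thm:main} and~\ref{thm:centers} are those forced by $LP(G)$.

\begin{fact}
Let $L\ge2$ and $r\ge1$ be integers.
\begin{enumerate}[(a)]
\item There is an instance with uniform capacity $L$ for which $LP(G)$ is feasible, but every way of serving $p$ clients by $k$ facilities within distance $r\tau$ assigns at least $2L-1$ clients to one facility.
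\item There is an instance with uniform capacity $L$ and $k=L+1$ for which $LP(G)$ is feasible, but serving $p$ clients within distance $r\tau$ with exact capacities requires $2k-2$ facilities.
\end{enumerate}
\end{fact}

\begin{proof}
Take $L$ groups at mutual distance greater than $r\tau$. Each group consists of two facilities and $q$ clients, all within distance $\tau$ of one another, where $L<q<2L$. Let $k=q$ and $p=qL$. Put $y_u=q/(2L)$ for every facility, and $x_{uv}=1/2$ whenever $u$ and $v$ are in the same group. This is a feasible solution of $LP(G)$.

For (a) take $q=2L-1$. Since $k<2L$, some group has at most one open facility, and that facility must serve all $2L-1$ clients of the group. For (b) take $q=L+1$. Every group needs both of its facilities, so $2L=2k-2$ facilities must be opened.
\end{proof}

\end{document}
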